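# A direct test of conformal symmetry with Rydberg atoms in a Kibble–Zurek ramp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that conformal symmetry can be tested directly without preparing a critical ground state. Let the gap of a 1D chain close as $e^{-\kappa t}$. At every stage of this ramp, the equal-time two-point function of a scalar primary equals its value in the instantaneous gapped ground state, with the distance $x$ replaced by $(2/\kappa)\sinh(\kappa x/2)$. This relation expresses a conformal Ward identity. The ramp needs no optimization, and its duration is independent of the number of atoms. We derive the relation in the scaling theory of a general universality class. For the nearest-neighbor Ising chain we prove it on the lattice, for the energy correlator throughout the scaling regime and for the spin correlator at late times. A site-dependent version applies to planar arrays.

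## 1 Introduction

Most evidence for the conformal symmetry of critical points [1] comes from critical exponents. Rong and Rychkov [2] call such evidence indirect, and ask for **direct** tests, in which a measured correlator satisfies a conformal Ward identity. They propose to prepare the critical ground state of a ring of Rydberg atoms and measure the shape of its two-point (2pt) function. For $N=24$ atoms they find ramps with fidelity 99.6% in $0.8\,\mu$s, against the $7\,\mu$s of the experiment [3], where decoherence hid the conformal shape.

Further optimization meets a causal limit. Antipodal atoms are correlated in the critical ground state, so preparing it takes a time of at least about $N/4v$, where $v$ is the maximal propagation speed [4]. Even the recent exact construction for the Ising ring uses $N/2$ circuit layers [5].

Kibble–Zurek (KZ) ramps escape this limit, because they do not aim at the ground state. So far they have provided exponents and scaling collapses. Ref. [2] left open whether they can provide a direct test. We show that they can.

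Section 2 derives the test in field theory, from two standard assumptions stated there. Section 3 applies it to Rydberg rings. It contains two theorems on the nearest-neighbor chain, which use neither assumption and are proved in the appendices. Section 4 summarizes what is gained and what remains unproved. We report no simulations.

**Notation:** D is the dimension of space, $d=D+1$, and $\hbar=1$. In Section 2 we also set $v=1$.

## 2 Tests of conformal invariance during a ramp

### 2.1 General discussion and the main direct test

Perturb a conformal field theory (CFT) by a relevant scalar primary $\epsilon$:

$$H=H_{\rm CFT}+\int d^Dx\,\lambda\,\epsilon,\qquad |\lambda|\propto m^{d-\Delta_\epsilon}.$$

For constant $\lambda$ we suppose a unique ground state with gap $m$. Its connected 2pt function has the form

$$\langle\mathcal O(x)\mathcal O(0)\rangle=|x|^{-2\Delta}\,\Phi(m|x|),\qquad \Phi(0)=1. \tag{1}$$

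Here $\mathcal O$ is a scalar primary of dimension $\Delta$ that mixes under renormalization with no operator other than the identity. The Ising fields $\sigma$ and $\epsilon$ are examples. Integrability is not required. We use two assumptions.

**(A) Conformal covariance.** Let $x\mapsto X$ be conformal, $dX^2=f(x)^2dx^2$. The substitution $\mathcal O(x)=f^\Delta\mathcal O(X)$ gives

$$\int d^dX\,\lambda_0\,\epsilon(X)=\int d^dx\,\lambda_0f^{d-\Delta_\epsilon}\epsilon(x).$$

It therefore maps the theory with constant gap $m_0$ to the theory with $m(x)=m_0f(x)$. This is the property under test.

**(B) Adiabaticity in the gapped phase.** A smoothly started ramp of rate $\kappa\ll m$ follows the adiabatic series to all orders in $\kappa/m$. See [6] for a lattice theorem of this kind.

In 1D, take the Milne coordinates

$$X^0=-\kappa^{-1}e^{-\kappa t}\cosh\kappa x,\qquad X^1=\kappa^{-1}e^{-\kappa t}\sinh\kappa x .$$

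They give $f=e^{-\kappa t}$. The static theory inside a past light cone thus becomes the **spatially uniform** ramp

$$m(t)=m_0e^{-\kappa t}. \tag{2}$$

We must check that the experiment prepares the image of the static vacuum. This image solves the Schrödinger equation of the ramp. At early times the slices $t={\rm const}$ have extrinsic curvature $\kappa/m(t)\to0$ in units of the gap. Its correlators then have a power series in $\kappa/m$ around those of the instantaneous ground state, so it is the adiabatic solution.

Now start the ramp smoothly from the ground state at a time $t_0$, with gap $M\gg\kappa$. By (B), the state differs from that solution by excitations of energy density $e_0=M^2O((\kappa/M)^p)$, for every $p$. Their energy in the $X$ frame is conserved. It is the charge of

$$\partial/\partial X^0=e^{\kappa t}\,(\cosh\kappa x\;\partial_t+\sinh\kappa x\;\partial_x). \tag{3}$$

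Only the region $|x|\lesssim t-t_0$ can affect a local measurement at time $t$. By (3), it carries an energy of order $e_0e^{\kappa t}/\kappa$. Dividing by the gap $m_0$ bounds the number of particles by $O(e_0/\kappa m(t))$. Taking $p>2$, this vanishes as $M/\kappa\to\infty$ at fixed $m(t)/\kappa$, which identifies the state.

Two points at equal $t$ and separation $x$ lie at Minkowski distance $e^{-\kappa t}\rho(x)$, with $\rho$ defined below. Inserting this in (1) and multiplying by $f^{2\Delta}$ gives our main result:

$$\boxed{\;C(t,x)=\rho^{-2\Delta}\,\Phi\big(m(t)\,\rho\big),\qquad \rho(x)=\frac2\kappa\sinh\frac{\kappa|x|}{2}\;} \tag{4}$$

It holds for all $m(t)/\kappa$, including the range where adiabaticity has failed.

The function $\Phi$ can be eliminated. Since $2\tanh(\kappa x/2)\,\partial_x\rho=\kappa\rho$, we have

$$\Big[\partial_t+2\tanh\frac{\kappa x}{2}\,\partial_x+2\Delta\kappa\Big]C(t,x)=0. \tag{5}$$

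This is the Ward identity of the conformal Killing vector (3), applied at the points $\pm x/2$. Verifying it is a direct test in the sense of [2].

At late times $\Phi\to1$, and

$$C\to\left[\frac{\kappa/2}{\sinh(\kappa|x|/2)}\right]^{2\Delta}. \tag{6}$$

This is the ring correlator of [2] with the sine replaced by a hyperbolic sine. It is the CFT correlator at temperature $\kappa/2\pi$, a value fixed by the ramp rate alone.

### 2.2 What the test distinguishes

Scale invariance only gives $C=\kappa^{2\Delta}F(\kappa x,m/\kappa)$, with $F$ an unknown function of two variables. Eq. (4) reduces it to a function of one variable, which can be measured separately in a gapped ground state.

The test also detects violations that the equal-time ring test misses. Take two decoupled Ising chains with speeds $v_1\ne v_2$, and $\mathcal O=\sigma_1\sigma_2$. This system is scale invariant but has no common light cone. Its ground state does not depend on the speeds, so it passes the ring test exactly.

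After the ramp, however, its correlator is proportional to $\prod_i\sinh^{-1/4}(\kappa x/2v_i)$. To match (6) with some speed $v$, the large-$x$ decay requires $2/v=1/v_1+1/v_2$. The small-$x$ expansion requires $2/v^2=1/v_1^2+1/v_2^2$. Together these force $v_1=v_2$.

The choice (2) is unique in the following sense. A conformal transformation preserves a uniform ramp exactly when it is an isometry of $m(t)^2(-dt^2+dx^2)$. A 2d metric with a second Killing vector besides $\partial_x$ has constant curvature, so $\partial_t^2\log m=Km^2$. Integrating once gives

$$(\dot m/m^2)^2=K+{\rm const}/m^2 .$$

An adiabatic start needs $\dot m/m^2\to0$ at large $m$. Hence $K=0$, and the ramp is exponential. In particular, the usual linear KZ ramp has no such symmetry.

### 2.3 A direct test in planar arrays

The finite-volume tests of [2] have no easy version for flat 2D arrays. The argument above has one, if the coupling can depend on the site.

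Let $\tau^2=t^2-|\mathbf x|^2$, and use the inversion $X=\ell^2(-t,\mathbf x)/\tau^2$ in the region $t>|\mathbf x|$. It has $f=\ell^2/\tau^2$ and $X_{12}^2=f_1f_2\,x_{12}^2$. In any D, the ramp $m=m_0\ell^2/\tau^2$ therefore gives

$$\langle\mathcal O(t,\mathbf x_1)\mathcal O(t,\mathbf x_2)\rangle=|\mathbf x_{12}|^{-2\Delta}\,\Phi\big(\sqrt{m_1m_2}\,|\mathbf x_{12}|\big), \tag{7}$$

where $m_i=m(t,\mathbf x_i)$. The adiabaticity parameter $|\partial_\tau m|/m^2\propto\tau$ vanishes at the light cone. There $m$ can be joined smoothly, as a function of $\tau$, to a large constant. By causality, the edges of a sufficiently large array do not enter. For D = 2, Eq. (7) tests the conformal symmetry of the 3d Ising point.

### 2.4 Existing results

The geometry used here is old. For free fields, the identification of the Milne adiabatic vacuum with the Minkowski vacuum is textbook material [7]. Mass quenches have been related to cosmological backgrounds in [8,9], and Milne space to deformed CFT Hamiltonians in [10]. Thermal correlators after a quench to a CFT go back to [11], and smooth free-field quenches were solved in [8,12].

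The closest earlier work we know is by Mitra et al. [13]. They use Milne coordinates to analyze a sudden quench along a hyperbola, and constrain the stress tensor afterwards. They use the map in the opposite direction, with a uniform vacuum and a nonuniform quench.

KZ scaling functions are usually obtained from free modes or numerically [14,15]. We have not found in the literature the relation (4) between KZ and equilibrium scaling functions of an interacting theory, or its use as a symmetry test. The direct test of [16] measures the spectrum and starts from a critical ground state.

## 3 The exponential ramp with Rydberg atoms

### 3.1 Hamiltonian and ramp

Place an even number $N$ of atoms on a ring, with nearest-neighbor interaction $U$ and Rabi frequency $\Omega$. Set the detuning to the value with on-site $\mathbb Z_2$ symmetry, as at the point P3 of [2]. Keeping nearest neighbors only,

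$$H=J\sum_j\big(Z_jZ_{j+1}+gX_j\big),\qquad J=U/4,\quad g=2\Omega/U. \tag{8}$$

The critical point is $g=1$, with $v=2J$ in lattice units. The operators $\sigma_j=(-1)^jZ_j$ and $\epsilon_j=Z_jZ_{j+1}$ are both read from ordinary snapshots.

Fix $M\in(0,2)$ and a smooth nonincreasing function $\chi$, equal to 1 near $u=0$ and to $e^{-u}$ for $u\ge1$. Start in the ground state at $g(0)$, and apply the ramp

$$m(s)=M\chi(\kappa s),\qquad g=\frac{2+m}{2-m},\qquad vt=\int_0^s\Big(1-\frac{m(s')}2\Big)ds'. \tag{9}$$

Near the critical point this is (2), with $\kappa$ and $m$ measured in inverse lattice spacings. The choice $M=2/3$ starts at $\Omega=U$, the largest Rabi frequency on Path B of [2].

### 3.2 Measuring the 2pt function

1. Prepare the gapped ground state at $g(0)$. For local observables, the time needed does not grow with $N$ [6].
2. Run the ramp, stop it at a chosen value of $m$, and take a snapshot.
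3. Repeat for several stopping times, and average $\sigma_j\sigma_{j+r}$ over sites and snapshots.
4. Plot $\rho(r)^{1/4}\langle\sigma_0\sigma_r\rangle$ against $m\rho(r)$.

Conformal symmetry predicts a single curve. Up to normalization it is the equilibrium function $\Phi$, known exactly for the Ising class [17]. With the full $1/r^6$ interaction, the same prediction follows from Section 2 and universality, once the critical point and $v$ are calibrated.

### 3.3 The 2pt functions on the lattice

In both theorems the ramp (9) is stopped at $s=\kappa^{-1}\log(M/m)$, so that $vt\le s$. They hold uniformly in even $N\ge4s$.

**Theorem 1.** *Let $\kappa\to0$ with $m/\kappa>0$ fixed and $\kappa r\to y>0$. Then, with $\rho=\rho(r)$,*

$$\langle\epsilon_0\epsilon_r\rangle_c=\frac{m^2}{\pi^2}\big[K_1(m\rho)^2-K_0(m\rho)^2\big]+o(\kappa^2).$$

The ground-state correlator is the same expression with $\rho$ replaced by $r$. This proves (4) for $\epsilon$ at every stage of the scaling regime.

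For the spin, recall the critical ground-state correlator of the infinite chain [18]:

$$C_0(r)=\Big(\frac2\pi\Big)^r\prod_{l=1}^{r-1}\Big(1-\frac1{4l^2}\Big)^{l-r}\sim0.645\,r^{-1/4}.$$

**Theorem 2.** *Fix $Y>0$ and stop the ramp at $m=\kappa^4$. As $\kappa\to0$, uniformly in $1\le r\le Y/\kappa$,*

$$\langle\sigma_0\sigma_r\rangle=C_0(r)\left[\frac{\kappa r/2}{\sinh(\kappa r/2)}\right]^{1/4}\Big(1+O\big(\kappa^{5/4}\log\tfrac1\kappa\big)\Big).$$

This proves (6) for $\sigma$, after a time $O(\kappa^{-1}\log\kappa^{-1})$ that does not depend on $N$.

### 3.4 Estimates of ramp time and sample size

Take $U=75.69\,\mu{\rm s}^{-1}$ as in [2], so that $v=37.8$ sites per $\mu$s. Choose $M=2/3$ and $\kappa=1/3$. For a purely exponential ramp, (9) gives

$$vt=\frac1\kappa\log\frac Mm-\frac{M-m}{2\kappa}.$$

Omitting the smooth start tilts each fermion mode by at most about $\kappa/(3\sqrt3M)\approx0.1$ rad, at leading order (the angle $\theta_1$ in Lemma 2). This is an excitation probability of about 0.2%.

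For the signal we use the one-particle approximation $(2m)^{1/4}K_0(m\rho)/\pi$ to the spin correlator [17]. At $r=12$, the largest distance on the ring of [2], we have $\rho=21.8$.

| stopping point | ramp time | $\langle\sigma_0\sigma_{12}\rangle$ from (4) | ground state at the same $m$ |
|---|---|---|---|
| $m=\kappa/3$ | $0.12\,\mu$s | 0.015 | 0.058 |
| $m=\kappa/10$ | $0.21\,\mu$s | 0.10 | 0.18 |

These times exclude step 1. They should be compared with the last segment of Path B, which covers nearly the same range of $\Omega$. A rough quadrature of the published $0.8\,\mu$s profile puts that segment at $0.6\,\mu$s. We thus estimate a gain of a factor of about three for the same range of distances.

A ring of $N=40$, also realized in [3], satisfies $N\ge4s$ for both rows. For that ring the causal bound on ground-state preparation is already $0.26\,\mu$s.

The estimator from one snapshot lies in $[-1,1]$, so $2\times10^3$ snapshots give a standard error below 0.023. Correlations have finite range, so averaging over sites makes the variance fall as $1/N$. Adding atoms improves the statistics at no cost in ramp time.

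### 3.5 Decoherence effects

Rydberg decay and atomic motion both decrease with the ramp time, as discussed in [2]. Independent readout errors multiply connected correlators by a constant, which drops out of (5).

Decoherence of the kind seen in [3] multiplies $C$ by an exponential in the distance. This does not imitate (4), whose decay rate is fixed in advance by $\kappa$ and $m(t)$.

## 4 Summary and conclusions

Our findings are as follows.

- (Section 2.1) An exponential KZ ramp obeys the conformal Ward identity (5). This answers the question left open in [2].
- (Section 2.2) The test checks for a common light cone, which the equal-time ring test does not. It is the only uniform ramp with an adiabatic start and this extra symmetry.
- (Section 2.3) A site-dependent ramp gives a direct test in flat 2D arrays.
- (Section 3.3) The ramp is explicit, and its duration is independent of $N$. Ground-state preparation takes a time at least linear in $N$.

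Eqs. (4)–(7) are field-theory results resting on (A) and (B). The lattice proofs cover the nearest-neighbor chain. They do not cover the $1/r^6$ tail, the spin correlator at finite $m/\kappa$, or (7). The numbers in Section 3.4 are estimates, since the theorems do not bound the lattice corrections at $\kappa=1/3$. Those corrections should be computed before an experiment is designed.

## A Solution of the lattice ramp

### A.1 Free fermions

Conjugation by $\prod_{j\ \rm odd}X_j\prod_jZ_j$ sends $H\to-H$ and $\sigma_j\to Z_j$. Define

$$\gamma_{2j}=\Big(\prod_{l<j}X_l\Big)Z_j,\qquad \gamma_{2j+1}=\Big(\prod_{l<j}X_l\Big)Y_j .$$

Then $X_j=i\gamma_{2j}\gamma_{2j+1}$ and $Z_jZ_{j+1}=i\gamma_{2j+1}\gamma_{2j+2}$. The initial state has $\prod_jX_j=1$, so the fermions are antiperiodic. In the time $s$ of (9), the Heisenberg equation is $i\partial_s\gamma=h\gamma$, where

$$h_{a,a+1}=-h_{a+1,a}=-i\big(1+(-1)^am/2\big).$$

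Take the basis $e^{ika/2}$, $-i(-1)^ae^{ika/2}$, with $k\in(-\pi,\pi)$ and $e^{ikN}=-1$. In it, $h$ is block diagonal:

$$h_k=\mathbf B\cdot\boldsymbol\Sigma,\qquad \mathbf B=(mc,0,q),\qquad q=2\sin\tfrac k2,\quad c=\cos\tfrac k2 .$$

Here $\boldsymbol\Sigma$ are the Pauli matrices. The matrix $\langle\gamma_a\gamma_b\rangle-\delta_{ab}$ initially equals ${\rm sgn}\,h$. Its blocks are therefore $\mathbf n\cdot\boldsymbol\Sigma$, with

$$\partial_s\mathbf n=2\mathbf B\times\mathbf n,\qquad \mathbf n(0)=\hat{\mathbf B}(0).$$

Set $S_{ab}=i\langle\gamma_a\gamma_b\rangle$ for $a\ne b$, $S_{aa}=0$, and $x=(a-b)/2$. Transforming back,

$$S_{ab}=\frac1N\sum_ke^{ikx}\times\begin{cases}in_3+(-1)^an_1,&a-b\text{ odd},\\ i(-1)^an_2,&a-b\text{ even}.\end{cases} \tag{10}$$

**Removing the dependence on $N$.** By Poisson summation, $S(x)=\sum_l(-1)^lS^\infty(x+lN)$, where $S^\infty$ is (10) with the sum replaced by $\int_{-\pi}^\pi dk/2\pi$.

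Fourier transform $h$ with respect to the two-site cell, and shift $k$ by $\pm i\eta$, with $0<\eta<\min(1,\log g(0))$. The initial data are analytic in this strip. The anti-Hermitian part of $h$ has norm at most $\sinh\eta\le5\eta/4$. Hence

$$|S^\infty(x)|\le Ce^{\eta(5s/2-|x|)}.$$

For $N\ge4s$ and $|x|\le s/2$, the terms with $l\ne0$ sum to $O(e^{-\eta s})=O(e^{-\eta/\kappa})$. This is negligible in both theorems, so we take $N=\infty$ from now on.

### A.2 The exact exponential solution

**Lemma 1.** *Let $z=2w\sinh(y/2)$, and define*

$$\mathbf n^*(\nu,w)=\frac{2w}\pi\int_0^\infty dy\,\Big(\cosh\tfrac y2\,K_0(z)\cos\nu y,\ \ \sinh\tfrac y2\,K_0(z)\sin\nu y,\ \ K_1(z)\sin\nu y\Big).$$

*Then $-w\partial_w\mathbf n^*=2(w,0,\nu)\times\mathbf n^*$, and $\mathbf n^*\to(1,0,0)$ as $w\to\infty$.*

*Proof.* We have $w\partial_w(wK_0)=w(K_0-zK_1)$ and $w\partial_w(wK_1)=-wzK_0$. The second identity gives $-w\partial_wn_3^*=2wn_2^*$. Next,

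$$2\partial_y\big[\sinh\tfrac y2\,K_0\big]=\cosh\tfrac y2\,(K_0-zK_1),$$

$$2\partial_y\big[\cosh\tfrac y2\,K_0\big]=\sinh\tfrac y2\,(K_0-zK_1)-2wK_1 .$$

Integrating by parts, with vanishing boundary terms, gives $-w\partial_wn_1^*=-2\nu n_2^*$ and $-w\partial_wn_2^*=2\nu n_1^*-2wn_3^*$. For the limit, change the variable to $z$. Then use $y\le z/w$ and $\int_0^\infty K_0\,dz=\pi/2$. ∎

### A.3 The start of the ramp

We use Berry's adiabatic iteration [19].

**Lemma 2.** *Let $\mathbf n'=2\mathbf B\times\mathbf n$ on an interval, where $\mathbf B$ lies in a fixed plane, with length $E\ge1/\delta\ge1$ and angle $\theta$. Suppose that all derivatives of $\log E$ and $\theta$ are bounded, and that those of $\theta$ are integrable, uniformly in $\delta$.*

*For each $p$ there is a unit vector $\mathbf b_p$, determined by $\mathbf B$ and its derivatives at the same time, such that the angle between $\mathbf n$ and $\mathbf b_p$ changes by $O(\delta^p)$ over the interval. It equals $\hat{\mathbf B}$ wherever all derivatives of $\theta$ vanish, and $|\mathbf b_2-\hat{\mathbf B}|\le\delta|\theta'|+O(\delta^2)$.*

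*Proof.* Pass to the frame rotating with $\mathbf B$. The new field has a component $E$ along a fixed axis, and a component $-\theta'/2$ normal to the old plane. It is again planar, with length $E_1\ge E$ and angle $\theta_1=-\arctan(\theta'/2E)$.

The hypotheses persist, and $\theta_1$ and its derivatives are $O(\delta)$ in both the supremum and $L^1$ norms. After $p$ steps, the same holds for $\theta_p$ with $O(\delta^p)$. Let $\mathbf b_p$ be the direction of the $p$-th field. In the $p$-th frame $\mathbf n$ precesses about $\mathbf b_p$, so their angle changes at a rate of at most $|\theta_p'|$. Finally, $|\mathbf b_p-\hat{\mathbf B}|\le\sum_{i=1}^p|\theta_i|$. ∎

Apply the lemma in the variable $u=\kappa s$, first to the ramp (9) on $[0,1]$, and then to $m=Me^{-u}$ on $(-\infty,1]$.

In both cases $E\ge M/(e\kappa)$. The other hypotheses hold uniformly in $k$. For the pure exponential, this is because $\theta$ is constant or a translate of $\pm\arctan e^u$.

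Both solutions start along $\mathbf b_p$, and both fields have the same Taylor series at $u=1$. The solutions therefore agree there up to $O(\kappa^p)$, and afterwards they obey the same equation. So for $\kappa s\ge1$ and every $p$, uniformly in $k$,

$$\mathbf n=\mathbf n^*(q/\kappa,\ wc)+O(\kappa^p),\qquad w=m/\kappa . \tag{11}$$

We also apply the lemma to $\mathbf n^*$ with $\delta=1/|\nu|$, $p=2$ and $|\theta'|\le w/|\nu|$. For bounded $w$ this gives

$$\Big|\mathbf n^*(\nu,w)-\frac{(w,0,\nu)}{\sqrt{w^2+\nu^2}}\Big|\le\frac{C}{1+\nu^2}. \tag{12}$$

## B Proof of Theorem 1

Insert (11) in (10), write $\mathbf n=\hat{\mathbf B}+(\mathbf n-\hat{\mathbf B})$, and rescale $k$ by $\kappa$.

For the second term, (12) and $|q|\ge2|k|/\pi$ justify dominated convergence.

The first term occurs only for odd $a-b$, and its integrand is $2\pi$-periodic. Integrate it by parts once. Dominated convergence then applies, since

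$$|\partial_k\hat{\mathbf B}|=\frac m{q^2+m^2c^2}\le\frac{Cm}{k^2+m^2}.$$

Thus $S/\kappa$ tends to the Fourier transform in $\nu$ of $\mathbf n^*(\nu,w)$, at a nonzero argument. Lemma 1 displays that transform. With Bessel functions evaluated at $m\rho(x)$,

$$S_{ab}=o(\kappa)+\frac m\pi\times\begin{cases}-{\rm sgn}(x)K_1+(-1)^a\cosh\frac{\kappa x}2\,K_0,&a-b\text{ odd},\\[2pt] -(-1)^a\sinh\frac{\kappa x}2\,K_0,&a-b\text{ even}.\end{cases}$$

Wick's theorem now gives

$$\begin{aligned}\langle\epsilon_0\epsilon_r\rangle_c&=S_{1,2r+2}S_{2,2r+1}-S_{1,2r+1}S_{2,2r+2}\\&=\frac{m^2}{\pi^2}\Big[K_1^2-\cosh^2\tfrac{\kappa r}2\,K_0^2+\sinh^2\tfrac{\kappa r}2\,K_0^2\Big]+o(\kappa^2).\end{aligned}$$

The last two terms in the bracket sum to $-K_0^2$. ∎

## C Proof of Theorem 2

Here $w=\kappa^3$. Write $\Lambda=\log(1/\kappa)$.

**Step 1: the modes.** In the frame rotating with the field $(0,0,\nu)$, we have $|\partial_w\mathbf n^*|\le2$. So $\mathbf n^*$ lies within $2w$ of its $w\to0$ asymptote, which we now compute.

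The third component tends to $\frac1\pi\int_0^\infty\sin\nu y/\sinh(y/2)\,dy=\tanh\pi\nu$. For the other two, Lemma 1 gives

$$n_1^*+in_2^*=\frac w\pi\int_{\mathbb R}e^{y/2}K_0\big(2w|\sinh\tfrac y2|\big)e^{i\nu y}dy .$$

Substituting $\zeta=we^{y/2}$, this becomes $w^{-2i\nu}\frac2\pi\int_0^\infty K_0(|\zeta-w^2/\zeta|)\zeta^{2i\nu}d\zeta$. Its asymptote is therefore

$$\frac{4^{i\nu}}\pi\,\Gamma(\tfrac12+i\nu)^2\,w^{-2i\nu}=\frac w\pi\int_{\mathbb R}e^{y/2}K_0(we^{y/2})e^{i\nu y}dy. \tag{13}$$

**Step 2: the covariance.** Insert these asymptotes in (10) and (11), at a cost $O(\kappa^3)$. The term ${\rm sgn}\,k$ in $n_3$ contributes exactly $-1/(\pi x)$ to $S$ at odd $a-b$.

What remains is $\tanh\pi\nu-{\rm sgn}\,\nu$ and (13). Both decay exponentially in $|\nu|$, and their $\nu$-derivatives do too, with an extra factor $O(\Lambda)$ for (13). The range $|k|>\pi/2$ is therefore negligible.

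For $|k|\le\pi/2$, use $|q-k|\le|k|^3/24$ and $|\log c|\le k^2/4$. Replacing $q$ by $k$ and $c$ by 1 changes the integrand by $O(\kappa^2\Lambda|k/\kappa|^3e^{-|k|/\kappa})$, and the integral by $O(\kappa^3\Lambda)$.

Now extend the integrals to $\mathbb R$. By (13), the components $n_1,n_2$ contribute $O(\kappa w\Lambda)$ for $|x|\le Y/\kappa$. The Fourier transform of $\tanh$ then gives

$$S_{ab}=S^0_{ab}+O(\kappa^3\Lambda),\qquad S^0_{ab}=\begin{cases}-1/F(x),&a-b\text{ odd},\\0,&a-b\text{ even},\end{cases}$$

where $F(x)=(2\pi/\kappa)\sinh(\kappa x/2)$.

**Step 3: the Pfaffian.** Wick's theorem gives $\langle\sigma_0\sigma_r\rangle={\rm Pf}\,(S_{ab})_{1\le a,b\le2r}$. For real antisymmetric $2r\times2r$ matrices of norm at most $\beta$,

$$|{\rm Pf}A-{\rm Pf}A'|\le\tfrac12\beta^{r-1}\|A-A'\|_1 .$$

This follows from $d\,{\rm Pf}A=\frac12{\rm Pf}A\;{\rm tr}(A^{-1}dA)$ and $|{\rm Pf}A|\,\|A^{-1}\|\le\beta^{r-1}$, applied along the segment joining $A$ to $A'$.

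We have $\|S\|\le1$ and $\|S^0\|\le1+O(\kappa^2\Lambda)$, so $\beta^r$ is bounded. Also $\|S-S^0\|_1\le(2r)^{3/2}\max|S_{ab}-S^0_{ab}|$. Hence

$$\langle\sigma_0\sigma_r\rangle={\rm Pf}\,S^0+O(\kappa^{3/2}\Lambda). \tag{14}$$

**Step 4: the determinant.** Cauchy's formula gives

$${\rm Pf}\,S^0=\det_{0\le j,l<r}\frac1{F(l-j+\frac12)}=F(\tfrac12)^{-r}\prod_{l=1}^{r-1}\left[\frac{F(l)^2}{F(l-\frac12)F(l+\frac12)}\right]^{r-l}.$$

Write $F(x)=\pi x\,e^{\varphi(x)}$. Then $\varphi$ is even, $\varphi(0)=0$, and $\varphi^{(p)}=O(\kappa^p)$. The factors $\pi x$ produce $C_0(r)$, so

$$\log\frac{{\rm Pf}\,S^0}{C_0(r)}=-r\varphi(\tfrac12)-\sum_{l=1}^{r-1}(r-l)\big[\varphi(l+\tfrac12)-2\varphi(l)+\varphi(l-\tfrac12)\big].$$

The bracket equals $\varphi''(l)/4+O(\kappa^4)$, and $\varphi(\frac12)=\varphi''(0)/8+O(\kappa^4)$. By the trapezoid rule, the right side is

$$-\frac14\int_0^r(r-x)\varphi''(x)\,dx+O(\kappa^2)=-\frac{\varphi(r)}4+O(\kappa^2).$$

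Finally, $C_0(r)\ge{\rm const}\cdot\kappa^{1/4}$ for $r\le Y/\kappa$. The error in (14) is thus a relative error $O(\kappa^{5/4}\Lambda)$. ∎
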